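\documentstyle[aps,pre]{revtex}
\begin{document}
\title{Pressure tensors allowed by the entropy principle in radiation
hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
One flux-dependent pressure tensor of radiation is known to describe
equilibrium seen from a moving frame. We show that this is a case of a
general rigidity property. At any order of the angular moment hierarchy, an
isotropic, realizable closure with a concave entropy is the maximum entropy
closure built from its own equilibrium entropy, at every state. No kinetic form
is assumed for the entropy. As a consequence, the realizable Eddington factors
$\chi(f)$ that admit an entropy form a single one-parameter family. It
contains the factors of Minerbo, Levermore, Kershaw and Levermore--Pomraning,
and it excludes several others in common use. For an ultrarelativistic gas
whose particle flux is an independent field, the entropy principle also fixes
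the pressure tensor. Under a pure heat flux its anisotropy exceeds that of
every member of the family.
\end{abstract}
\pacs{05.70.Ln, 05.20.Gg, 44.10.+i}

\section*{}
Most calculations in radiation hydrodynamics \cite{Pomraning} replace the
intensity ${\cal I}$ by its angular moments up to some order $N$, and must then
prescribe the moments of order $N+1$. For $N=1$ the fields are the energy
density $u$ and the energy flux $\vec J$. With $c=1$, $f=J/u$ and
$\vec n=\vec J/J$, the pressure tensor is written as
\begin{equation}
\label{P}
{\bf P}=u\left[\frac{1-\chi}{2}\,{\bf U}
+\frac{3\chi-1}{2}\,\vec n\,\vec n\right],
\end{equation}
where ${\bf U}$ is the unit tensor. Many Eddington factors $\chi$ are in use
\cite{Lever,Murch}, and new ones are being fitted to transport data
\cite{Kim}. Levermore's factor
\begin{equation}
\label{Lev}
\chi=\frac53-\frac23\sqrt{4-3f^2}
\end{equation}
was derived for black-body radiation from the entropy principle in
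\cite{Anile,Kremer} and from information theory in \cite{QK}.
Dom\'{\i}nguez-Cascante and Faraudo \cite{DF} showed that these derivations
describe an equilibrium system in motion. In view of Nettleton's objections
\cite{Nettleton}, they asked for a thermodynamic framework for tensors of the
form (\ref{P}). They also left open whether ${\bf P}$ depends on $\vec J$ when
there is no mass flow.

Much has been learned about closures that start from a distribution function.
Maximizing a kinetic entropy gives, at any order, equations with an entropy law
\cite{Dreyer,Lever96,Dubroca}, and entropies of power type can be used for this
purpose \cite{ACP}. Boillat and Ruggeri \cite{BR} established the equivalence of
the entropy principle and entropy maximization within kinetic theory, where
fields and fluxes are integrals of a distribution function from the outset.
Larecki and Banach \cite{LB} derived gray and spectral two-moment closures from
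the entropy principle. Macroscopic gas models with many moments have been solved
order by order about equilibrium \cite{PCS}. The pure heat flux was treated by
entropy maximization in \cite{DC}.

However, a closure given by a formula or by a fit comes with no distribution
function, and its entropy could be any concave function of the moments. We shall
prove that this freedom is only apparent, at every order and arbitrarily far
from equilibrium [statements (A) and (B)]. We then find all realizable factors
$\chi(f)$ that have an entropy [statement (C)], and treat the gas without mass
flow [statement (D)]. For one intensity, $N=1$ and states near isotropy, (A)
reduces to solving a radial wave equation and is close to
\cite{Anile,Kremer,LB}; we claim no novelty for that case.

Let us first fix the setting. We write $\vec\Omega$ for the direction of
propagation, $k^\alpha=(1,\vec\Omega)$ with $\alpha=0,\dots,3$, and
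$\langle\cdot\rangle$ for the average over the unit sphere. We allow ${\cal I}$
to have $K$ components, such as frequency groups, with values in an open convex
set $E\subset{\bf R}^K$. A single intensity has $K=1$ and $E=(0,\infty)$, and is
normalized by $u=\langle{\cal I}\rangle$. Let $V_N$, $N\ge1$, be the space of
${\bf R}^K$-valued polynomials of degree at most $N$ on the sphere. The moments
of ${\cal I}$ form the linear functional
$p\mapsto\langle{\cal I}\cdot p\rangle$, which we call $m[{\cal I}]$ on $V_N$
and $M[{\cal I}]$ on $V_{N+1}$. The state space $D$ is the open convex set of
all $m[{\cal I}]$ with ${\cal I}$ continuous and $E$-valued.

A {\it closure} is a locally Lipschitz map, commuting with rotations, that
extends each $m\in D$ to a linear functional $M$ on $V_{N+1}$. The field
equations are
\begin{equation}
\label{bal}
\partial_\alpha m^\alpha={\rm sources},\qquad m^\alpha(p):=M(k^\alpha p),
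\quad p\in V_N .
\end{equation}
For a single intensity and $N=1$, this amounts to (\ref{P}) with
$\chi=\chi(u,f)$. A closure for a single intensity is {\it realizable} if each
$M$ is given by a nonnegative measure on the sphere.

We say that the closure {\it has an entropy} if there are a function $h=h^0$ of
class $C^2$ on $D$, with positive definite Hessian, and locally Lipschitz fluxes
$h^i$ such that, almost everywhere,
\begin{equation}
\label{Gibbs}
dh^\alpha=(dm^\alpha)(\lambda),\qquad \lambda:=\nabla h\in V_N .
\end{equation}
This is the usual condition for (\ref{bal}) to imply a balance law for the
physical entropy $s=-h$ \cite{Godunov}. The sources play no role in it. After
averaging over rotations, we may and do take $h$ to be a scalar and $h^i$ a
vector. This does not change the {\it equilibrium entropy}
$\eta(e):=h(m[e])$, where $e\in E$ is a constant intensity. On
$\Theta:=\nabla\eta(E)$ we define
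\begin{equation}
G:=(\nabla\eta)^{-1},\qquad F(t):=t\cdot G(t)-\eta(G(t)),\qquad \nabla F=G .
\end{equation}
The first result is the following.

(A) {\it Suppose that a closure has an entropy, and let $\lambda\in V_N$ be such
that the convex hull of its values lies in $\Theta$. Then $\lambda$ is the value
of $\nabla h$ at the state $m[{\cal I}]$ with
${\cal I}(\vec\Omega)=G(\lambda(\vec\Omega))$, and at this state}
\begin{equation}
\label{main}
M=M[{\cal I}],\qquad h^\alpha=\langle k^\alpha\eta({\cal I})\rangle .
\end{equation}

This ${\cal I}$ is the maximum entropy intensity. Indeed, any ${\cal I}'$ with
the same moments satisfies
$\langle\eta({\cal I}')\rangle\ge\langle\lambda\cdot{\cal I}'-F(\lambda)\rangle
=\langle\eta({\cal I})\rangle$.

To prove (A) we use $\lambda$ as the variable. The map $\nabla h$ is a $C^1$
diffeomorphism of $D$ onto an open, connected, rotation invariant set $\Lambda$.
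It takes isotropic states to constants, so the constants in $\Lambda$ form the
set $\Theta$. By (\ref{Gibbs}), Godunov's potentials
$\Phi^\alpha:=m^\alpha(\lambda)-h^\alpha$ are $C^1$ on $\Lambda$, and their
derivatives in the direction $p\in V_N$ are
\begin{equation}
\label{pot}
\partial_p\Phi^\alpha=M(k^\alpha p).
\end{equation}
They determine $M$, because the products $k^\alpha p$ span $V_{N+1}$. On
constants, $\Phi^0=F$. Equation (\ref{pot}) implies the finite system with
constant coefficients
\begin{equation}
\label{sys}
\sum_\alpha\partial_{p_\alpha}\Phi^\alpha=0
\qquad\mbox{whenever}\qquad \sum_\alpha k^\alpha p_\alpha=0
\mbox{ on the sphere}.
\end{equation}

Let $O\subset V_N$ be open, convex and rotation invariant. We claim that every
locally Lipschitz solution of (\ref{sys}) on $O$, with $\Phi^0$ a scalar and
$\Phi^i$ a vector, satisfies
\begin{equation}
\label{rep}
\Phi^\alpha(\lambda)=
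\left\langle k^\alpha\,\Phi^0\big(\lambda(\vec\Omega)\big)\right\rangle
\end{equation}
for each $\lambda\in O$ whose values, regarded as constant polynomials, lie in
$O$.

Consider first a solution that is a homogeneous polynomial of degree $j\ge1$ in
$\lambda$; the case $j=0$ is trivial. Fix components $A_1,\dots,A_j$, and let
$p_l$ be a monomial $k^{\beta_1}\cdots k^{\beta_N}$ placed in component $A_l$.
Such monomials span $V_N$, since $k^0=1$. The constants
$\partial_{p_1}\cdots\partial_{p_j}\Phi^\alpha$ form a tensor with $jN+1$
indices. By (\ref{sys}), it is unchanged when $\alpha$ is exchanged with any
other index, so it is totally symmetric. Again by (\ref{sys}), its Minkowski
trace vanishes.

This tensor is therefore a linear functional on the homogeneous polynomials of
degree $jN+1$ in $k$, and it annihilates the multiples of $(k^0)^2-\vec k^2$.
These multiples are exactly the polynomials that vanish at all
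$k=(1,\vec\Omega)$. To see this, note that the remainder on division is
$k^0q_1(\vec k)+q_2(\vec k)$, with $q_1$ and $q_2$ homogeneous of opposite
parity. We thus have a rotation invariant functional on polynomials on the
sphere, which must be a multiple $C_{A_1\dots A_j}$ of the average. Hence
\begin{equation}
\Phi^\alpha(\lambda)=\frac1{j!}\sum_{A_1,\dots,A_j}C_{A_1\dots A_j}
\langle k^\alpha\lambda_{A_1}\cdots\lambda_{A_j}\rangle ,
\end{equation}
and taking $\lambda$ constant identifies this with (\ref{rep}).

For a general solution we use the approximation theorem of Malgrange,
Ehrenpreis and Palamodov \cite{Hormander}. It states that, on a convex open set,
every smooth solution of a linear system $P(\partial)\Phi=0$ with constant
coefficients is a locally uniform limit of sums of exponential-polynomial
solutions. Such sums are entire functions. Since (\ref{sys}) contains first
derivatives only, each homogeneous term of their Taylor series is again a
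solution. After mollifying $\Phi^\alpha$ on an exhaustion of $O$ by convex sets,
we therefore obtain polynomial solutions that converge to $\Phi^\alpha$ locally
uniformly on $O$. Averaging over rotations makes them covariant and does not
change the limit. Each of them then satisfies (\ref{rep}), and so does the
limit. This proves the claim.

The set $\Lambda$ need not be convex, so a continuation argument is required.
Let $C\subset\Theta$ be the convex hull of the values of the given $\lambda$.
Let $S_\tau$ be the set of $\lambda'\in V_N$ with values in $C$ and
$\max|\lambda'-\langle\lambda'\rangle|\le\tau$. These sets are compact, convex
and rotation invariant, and $S_0=C\subset\Lambda$.

If $S_\tau\subset\Lambda$, take for $O$ an $\epsilon$-neighborhood of $S_\tau$
in the maximum norm that is contained in $\Lambda$. Then (\ref{rep}) gives
$\Phi^\alpha=\langle k^\alpha F(\lambda')\rangle$ throughout $O$, and
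differentiation gives (\ref{main}) there. By compactness, $O$ contains
$S_{\tau'}$ for some $\tau'>\tau$.

Suppose next that $S_\tau\subset\Lambda$ for all $\tau<\tau^*$, and let
$\lambda'\in S_{\tau^*}$. For $0\le\theta<1$, the polynomial
$\lambda_\theta=\theta\lambda'+(1-\theta)\langle\lambda'\rangle$ satisfies
$\nabla h(m[G(\lambda_\theta)])=\lambda_\theta$. Since $m[G(\lambda')]\in D$,
this identity persists at $\theta=1$, so $S_{\tau^*}\subset\Lambda$. Thus every
$S_\tau$ lies in $\Lambda$, and (A) is proved.

When $\Theta={\bf R}^K$, as for the Fermi--Dirac entropy, (A) already covers
every state. We now consider a single intensity, for which $\Theta$ is an
interval $(t_-,t_+)$. If $t_-$ is finite, so is $\eta(0):=\eta(0^+)$, and we put
$G=0$ and $F=-\eta(0)$ for $t\le t_-$. Then $F'=G$ is continuous on
$(-\infty,t_+)$. The condition $t_-=-\infty$ says that the equilibrium
temperature vanishes with the energy.

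(B) {\it Suppose that a closure for a single intensity has an entropy. Suppose
also that it is realizable, or that $t_-=-\infty$. Then at every state of $D$ we
have $\max\lambda<t_+$, and (\ref{main}) holds with ${\cal I}=G(\lambda)$.}

We first prove (\ref{main}) at the states with $\max\lambda<t_+$. For
$t_-=-\infty$ this is (A). In the realizable case, the idea is to extend the
potentials to a convex set on which they still solve (\ref{sys}). Put
\begin{equation}
\Psi(\lambda):=\sup_{m\in D}\,[m(\lambda)-h(m)],
\end{equation}
and let $O$ be the interior of the convex set where $\Psi$ is finite. Then
$\Lambda\subset O$, and $\Psi=\Phi^0$ on $\Lambda$. Averaging over rotations
gives $h(m)\ge\eta(u)$, so $\Psi(t)=F(t)$ for constants $t<t_+$. Moreover
$\Psi(\lambda)\le\Psi(\max\lambda)$. Hence $O$ contains every $\lambda$ with
$\max\lambda<t_+$.

Let $\Pi$ be the cone of nonnegative elements of $V_N$, and let $d=\dim V_N$.
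The set $D$ is the interior of the dual cone of $\Pi$. We use the logarithm of
its Koszul--Vinberg characteristic function \cite{FK},
\begin{equation}
B(m):=\ln\int_\Pi e^{-m(p)}\,dp .
\end{equation}
This function is smooth, convex and rotation invariant, and it tends to
$+\infty$ at the boundary of $D$. It satisfies $B(\sigma m)=B(m)-d\ln\sigma$.
Since the section $u=1$ of $D$ is bounded, $B\ge-d\ln u-{\rm const}$.

The Hessian $B''(w,w)$ is the variance of $w(p)$ under the probability density
proportional to $e^{-m(p)}$ on $\Pi$. Under this density $m(p)$ has a gamma
distribution with second moment $d(d+1)$. Realizability gives
$|m^\alpha(p)|\le m(p)$ on $\Pi$, and therefore
\begin{equation}
\label{bar}
B''(m^\alpha,m^\alpha)\le d(d+1).
\end{equation}

For $\lambda\in O$ and $0<\epsilon\le1$, let $\Psi_\epsilon(\lambda)$ be the
supremum of $m(\lambda)-h(m)-\epsilon B(m)$. For small $\delta>0$, this
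expression is at most $\Psi(\lambda+\delta)-\delta u-\epsilon B(m)$. The
supremum is therefore attained at a unique point $m_\epsilon(\lambda)\in D$,
which is bounded locally in $\lambda$ and uniformly in $\epsilon$. The lower
bound on $B$ then gives $\limsup\Psi_\epsilon\le\Psi$ as $\epsilon\to0$, and
testing with a fixed $m$ gives $\liminf\Psi_\epsilon\ge\Psi$. Also,
\begin{equation}
\nabla\Psi_\epsilon=m_\epsilon,\qquad
\nabla h(m_\epsilon)=\lambda-\epsilon\nabla B(m_\epsilon),\qquad
\partial_pm_\epsilon=(h''+\epsilon B'')^{-1}p .
\end{equation}
Define $\Phi^\alpha_\epsilon(\lambda):=\Phi^\alpha(\nabla h(m_\epsilon))$. By
(\ref{pot}), with $M_\epsilon$ and $m^\alpha$ evaluated at $m_\epsilon$,
\begin{equation}
\partial_p\Phi^\alpha_\epsilon=M_\epsilon(k^\alpha p)-R_\epsilon,\qquad
R_\epsilon:=\epsilon B''(m^\alpha,\partial_pm_\epsilon).
\end{equation}
The Cauchy--Schwarz inequality, (\ref{bar}) and
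$\epsilon B''\le h''+\epsilon B''$ give
\begin{equation}
R_\epsilon^2\le\epsilon\,d(d+1)\,\partial_p[m_\epsilon(p)] .
\end{equation}
Multiply this by a nonnegative test function and integrate by parts. Since
$m_\epsilon$ is locally bounded, we find that $R_\epsilon\to0$ locally in
$L^2(O)$.

By realizability, $M_\epsilon$ is also locally bounded, so a subsequence
converges weakly to a locally bounded $\tilde M$. The one-forms
$p\mapsto\tilde M(k^\alpha p)$ are weak limits of gradients. As $O$ is convex,
they are the gradients of locally Lipschitz functions $\tilde\Phi^\alpha$, which
solve (\ref{sys}). On $\Lambda$, the implicit function theorem gives
$m_\epsilon\to(\nabla h)^{-1}$. We may therefore choose the additive constants
so that $\tilde\Phi^\alpha=\Phi^\alpha$ on $\Lambda$. The $\tilde\Phi^\alpha$
are then covariant, because their gradients are, and $\tilde\Phi^0=\Psi$. Now
(\ref{rep}) yields $\tilde\Phi^\alpha=\langle k^\alpha F(\lambda)\rangle$
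whenever $\max\lambda<t_+$. Differentiating on $\Lambda$, we obtain (\ref{main})
at these states.

It remains to show, under either hypothesis, that there are no other states.
Otherwise $t_+$ is finite and, since $\Lambda$ is connected, some
$\lambda\in\Lambda$ attains the maximum $t_+$ at a point $\vec\Omega_0$.
Subtracting a small multiple of $1-\vec\Omega\cdot\vec\Omega_0$, we may assume
that this maximum is nondegenerate. The sphere is two-dimensional, so by the
Morse lemma the distribution of the values of $\lambda$ has density at least
some $c_0>0$ on an interval $(t_+-\delta,t_+)$. For small $\sigma>0$, the state
with multiplier $\lambda-\sigma$ has energy
$u(\sigma)=\langle G(\lambda-\sigma)\rangle$. Taking difference quotients and
using that $G$ is nondecreasing, we get
\begin{equation}
-u'(\sigma)\ge c_0\,[G(t_+-\sigma)-G(t_+-\delta-\sigma)] .
\end{equation}
The right-hand side diverges as $\sigma\to0$, although $(\nabla h)^{-1}$ is
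$C^1$ near $\lambda$. This contradiction proves (B).

The extra hypothesis in (B) cannot be dropped. The constant factor $\chi=1/3$
has the entropy $h=(u^2+3J^2)/2$. It shares $\eta=u^2/2$ with the realizable
factor $\chi_0$ defined below, and the two differ for $f>1/\sqrt3$.

Let us see what (B) means for $N=1$. Suppose that the equilibrium temperature
$T=-1/\eta'(u)$ is positive, and write $u_{eq}(T)=G(-1/T)$. Then $\lambda$ is a
negative affine function of $\vec\Omega$. It can thus be written as
$-\gamma(1-\vec v\cdot\vec\Omega)/T_0$, with $v<1$ and $\gamma=(1-v^2)^{-1/2}$,
so that
\begin{equation}
\label{Doppler}
{\cal I}(\vec\Omega)=
u_{eq}\left(\frac{T_0}{\gamma(1-\vec v\cdot\vec\Omega)}\right).
\end{equation}
Each direction carries the equilibrium intensity at a Doppler-shifted
temperature. For $u_{eq}\propto T^4$ this is the moving black body of \cite{DF}.
We now see that every two-moment closure covered by (B), with a positive
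temperature, has this form. Only the equation of state $u_{eq}(T)$ can vary.

We turn to the factors that depend on $f$ alone. For real $\kappa$, put
\begin{equation}
G_\kappa(y):=[1+(1-\kappa)y]^{1/(1-\kappa)},\qquad G_1(y):=e^y ,
\end{equation}
so that $G_\kappa'=G_\kappa^\kappa$ where the bracket is positive. For
$\kappa>1$ we require it to be positive. For $\kappa<1$ we put $G_\kappa=0$
where it is not. With $\mu=\vec\Omega\cdot\vec n$, define $\chi_\kappa(f)$
parametrically by
\begin{equation}
\label{fam}
f=\frac{\langle\mu{\cal I}\rangle}{\langle{\cal I}\rangle},\qquad
\chi_\kappa=\frac{\langle\mu^2{\cal I}\rangle}{\langle{\cal I}\rangle},\qquad
{\cal I}=G_\kappa(y_0+y_1\mu).
\end{equation}
This set of intensities is closed under multiplication by positive constants.

(C) {\it Let $\chi$ be locally Lipschitz on $[0,1)$, with $\chi(0)=1/3$ and
$f^2\le\chi\le1$. The closure (\ref{P}) has an entropy if and only if
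$\chi=\chi_\kappa$ for some $\kappa\le2$. For each $0<f<1$, the value
$\chi_\kappa(f)$ increases strictly with $\kappa$.}

The inequalities on $\chi$ express realizability: the moments are reproduced by
a measure on the circles $\mu=\pm\sqrt\chi$. Suppose that there is an entropy.
The closure is homogeneous of degree one, so $h(\sigma m)$ is an entropy for
each $\sigma>0$. Averaging over $\sigma$ with a smooth, compactly supported
weight, we may assume that $\eta$ is smooth. Apply (A) to
$\lambda=t+\epsilon\mu$. Then $f=\epsilon G'/(3G)+O(\epsilon^3)$ and
$\chi=1/3+2\epsilon^2G''/(45G)+O(\epsilon^4)$, so that
\begin{equation}
\label{second}
\chi=\frac13+\frac25\,\kappa f^2+O(f^4),\qquad
\kappa=\frac{GG''}{G'^2}=-\frac{u\,\eta'''(u)}{\eta''(u)} .
\end{equation}
Since $\chi$ does not depend on $u$, the quantity $\kappa$ is constant. Hence
$\eta''\propto u^{-\kappa}$, and $G=G_\kappa$ up to an affine change of the
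argument. By (B), $\chi=\chi_\kappa$ on all of $[0,1)$.

For $\kappa>1$, the intensities in (\ref{fam}) are proportional to
$(1-v\mu)^{-1/(\kappa-1)}$ with $|v|<1$. If $\kappa>2$, this function is still
integrable at $v=1$, so $f$ stays bounded away from $1$. This contradicts (B),
and therefore $\kappa\le2$.

Conversely, let $\kappa\le2$. Consider the map
$\lambda\mapsto m[G_\kappa(\lambda)]$ on the open set of affine functions
$\lambda=y_0+\vec y\cdot\vec\Omega$ for which $G_\kappa(\lambda)$ is defined and
not identically zero. The moments $M[G_\kappa(\lambda)]$ are $C^1$ on this set.
This is clear near $\vec y=0$. Elsewhere they are integrals of the continuous
function $G_\kappa$ against a smooth kernel between the limits
$y_0\pm|\vec y|$.

The derivative of the map is the positive definite form
$\langle G_\kappa'(\lambda)p^2\rangle$. The map is injective, because
$\langle(\lambda-\lambda')[G_\kappa(\lambda)-G_\kappa(\lambda')]\rangle>0$ for
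$\lambda\ne\lambda'$. It is also onto $D$. By scaling, rotation and continuity,
it is enough for this that the normalized intensity can concentrate at $\mu=1$.
That happens as its support shrinks for $\kappa<1$, as $y_1\to\infty$ for
$\kappa=1$, and as $v\to1$ for $1<\kappa\le2$. If $F_\kappa'=G_\kappa$, the
potentials $\Phi^\alpha=\langle k^\alpha F_\kappa(\lambda)\rangle$ satisfy
(\ref{pot}). Thus $h^\alpha=m^\alpha(\lambda)-\Phi^\alpha$ is an entropy.

To prove the ordering, let $\kappa_1<\kappa_2$. Take
${\cal I}_j=G_{\kappa_j}(\ell_j)$, with $\ell_j$ affine in $\mu$, having the
same $u$ and the same $f>0$. Write ${\cal I}_2=G_{\kappa_1}(w)$, choosing the
largest possible $w$ where ${\cal I}_2=0$. Then $dw/d\mu$ is a positive multiple
of ${\cal I}_2^{\kappa_2-\kappa_1}$. So $w$ is convex, and strictly convex where
${\cal I}_2>0$; in particular ${\cal I}_2\ne{\cal I}_1$. The set where
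$w<\ell_1$ is an interval, with end points $\mu_1$ and $\mu_2$. We have
${\cal I}_2\le{\cal I}_1$ on it and ${\cal I}_2\ge{\cal I}_1$ outside it.
Therefore
\begin{equation}
u\,(\chi_{\kappa_2}-\chi_{\kappa_1})=
\langle({\cal I}_2-{\cal I}_1)(\mu-\mu_1)(\mu-\mu_2)\rangle>0 ,
\end{equation}
which completes the proof of (C).

Four classical factors belong to this family. The value $\kappa=1$ gives
Minerbo's exponential intensity \cite{Minerbo}. The value $\kappa=5/4$ gives
${\cal I}\propto(1-v\mu)^{-4}$, and hence (\ref{Lev}). The value $\kappa=2$
gives ${\cal I}\propto(1-v\mu)^{-1}$, that is,
\begin{equation}
\label{LP}
f=f_2(v):=\frac1v-\frac1{{\rm artanh}\,v},\qquad \chi_2=\frac fv .
\end{equation}
This is the factor of Levermore and Pomraning \cite{LP}, which is thus the
largest realizable $\chi(f)$ with an entropy. Finally, $\kappa=5/3$ gives the
Henyey--Greenstein function \cite{HG},
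\begin{equation}
{\cal I}=\frac{u\,(1-f^2)}{(1+f^2-2f\mu)^{3/2}}
=u\sum_{l\ge0}(2l+1)f^lP_l(\mu),
\end{equation}
where $P_l$ are the Legendre polynomials. Its second moment yields Kershaw's
factor $\chi=(1+2f^2)/3$ \cite{Kershaw}, originally obtained from realizability
bounds. Here $\eta\propto-{\cal I}^{1/3}$, and (\ref{main}) with the generating
function of the $P_l$ gives the entropy and its flux explicitly:
\begin{equation}
s=\left(u-\frac{J^2}{u}\right)^{1/3},\qquad \vec J_s=\frac{s\,\vec J}{3u}.
\end{equation}

Other familiar factors have no entropy. Even without realizability, the argument
above shows that $\chi$ must equal some $\chi_\kappa$ near $f=0$, where
$\chi_\kappa$ is an even analytic function. Among the closures reviewed in
\cite{Murch}, this excludes Wilson's factor $1/3-f/3+f^2$ and Janka's fits with
noninteger powers of $f$. It also excludes the polynomial approximation
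$1/3+2f^2(3-f+3f^2)/15$ to Minerbo's factor, although Minerbo's factor itself
is allowed.

The same is true of the algebraic closure of Cernohorsky and Bludman \cite{CB}
for fermions. It has $E=(0,1)$ and
\begin{equation}
\chi=\frac13+\frac{2}{15}(1-u)(1-2u)\,x^2(3-x+3x^2),\qquad x=\frac f{1-u}.
\end{equation}
If it had an entropy, then by (A) the quantity
$45\,\epsilon^{-2}\langle G(t+\epsilon\mu)(\mu^2-1/3)\rangle/2$ would converge
locally uniformly to $(1-2G)G'^2/[G(1-G)]$ as $\epsilon\to0$. In the sense of
distributions it converges to $G''$. Hence $G$ would be smooth, and $\chi$ would
extend to a smooth even function of $f$ near $0$. The cubic term rules this out.

We now come to the question of \cite{DF} on a system without mass flow. To
impose this condition, the particle flux must be one of the fields. We therefore
take $N=1$, $K=2$ and $E=(0,\infty)^2$. The two components are the number
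${\cal N}$ and the energy ${\cal I}$ of massless particles per direction. The
fields are $\rho=\langle{\cal N}\rangle$,
$\vec J_\rho=\langle\vec\Omega{\cal N}\rangle$, $u$ and $\vec J$. The
equilibrium entropy of the classical ultrarelativistic gas is
\begin{equation}
\label{ST}
\eta(\rho,u)=\rho\ln(\rho^4/u^3)+{\rm const}\times\rho .
\end{equation}

(D) {\it At most one closure for these fields has an entropy that reduces to
(\ref{ST}) in equilibrium, namely the maximum entropy closure. For
$\vec J_\rho=0$, its pressure tensor has the form (\ref{P}), with a factor
$\chi_q(f)$ that satisfies}
\begin{equation}
\label{heat}
\chi_q(f)>\chi_2(f)>\frac53-\frac23\sqrt{4-3f^2}>\frac13,\qquad 0<f<1 .
\end{equation}

Indeed, (\ref{ST}) gives $\Theta={\bf R}\times(-\infty,0)$, and $G$ has
components proportional to $e^{\lambda_1}(-\lambda_2)^{-3}$ and
$e^{\lambda_1}(-\lambda_2)^{-4}$. Statement (A) applies on the open part of
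$\Lambda$ where $\max\lambda_2<0$. This part is also closed in $\Lambda$. At a
limit point with $\max\lambda_2=0$, the function $(-\lambda_2)^{-4}$ would not
be integrable, and Fatou's lemma would give $u=\infty$. Since $\Lambda$ is
connected, (A) applies at every state.

If $\vec J_\rho=0$, the state is invariant under rotations about $\vec n$, and
so is $\lambda$. Therefore
\begin{equation}
\label{dist}
{\cal N}\propto\frac{e^{-z\mu}}{(1-v\mu)^3},\qquad
{\cal I}\propto\frac{\cal N}{1-v\mu},\qquad |v|<1,\qquad
\langle\mu{\cal N}\rangle=0 .
\end{equation}
The two amplitudes absorb $\rho$ and $u$, so $z$ and $v$ depend on $f$ only. The
last condition reads $\langle\mu(1-v\mu){\cal I}\rangle=0$. It gives
$\chi_q=f/v$, and in particular $v>0$.

The function ${\cal N}-\rho$ is strictly convex in $\mu$ and orthogonal to $1$
and $\mu$. It therefore changes sign exactly twice, and is negative between its
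zeros. The function $\varphi=1/(1-v\mu)$ is also strictly convex. After we
subtract its secant through those zeros, it has the same signs as
${\cal N}-\rho$. Hence $\langle({\cal N}-\rho)\varphi\rangle>0$, that is,
\begin{equation}
\frac1{1-vf}=\frac{\langle{\cal N}\varphi\rangle}{\rho}
>\langle\varphi\rangle=\frac1{1-vf_2(v)} .
\end{equation}
Thus $f>f_2(v)$. Since $f_2$ is increasing, $v<f_2^{-1}(f)$, and comparison with
(\ref{LP}) gives $\chi_q>\chi_2$. The next inequality in (\ref{heat}) follows
from (C), and the last is elementary. This proves (D).

The distribution (\ref{dist}), the relation $\chi_q=f/v$ and the expansion
$\chi_q\simeq1/3+2f^2$ were found in \cite{DC} by postulating maximum entropy,
and $\chi_q$ was compared graphically with the classical factors. What (D) adds
is that no other closure of these fields is compatible with an entropy, and that
(\ref{heat}) holds for all fluxes. In this description a pure heat flux must
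make the pressure anisotropic. By (C), the resulting anisotropy is too large for
any thermodynamic theory with a factor $\chi(f)$ and the fields $u$ and $\vec J$
alone.

Let us finally relate these results to Extended Irreversible Thermodynamics
\cite{Ext}, the framework suggested in \cite{DF}. For a single intensity one
writes there $s=s_{eq}(u)+s_2(u)J^2+\cdots$ and
${\bf P}=a\,{\bf U}+b\,\vec J\vec J$. For a smooth $s_{eq}=-\eta$, Eqs.
(\ref{main}) and (\ref{second}) give
\begin{equation}
s_2=\frac32\,s_{eq}'',\qquad
b(u,J=0)=-\frac35\,\frac{s_{eq}'''}{s_{eq}''},\qquad 3a+bJ^2=u .
\end{equation}
These coefficients, and all the higher ones, are therefore fixed by the
equilibrium equation of state. Our conclusions concern local closures that keep
the conservation form (\ref{bal}). The sign of the entropy production is a
further condition on the sources. The proofs also use that all particles have
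the same speed, so the corresponding question for a gas of massive particles is
not settled here.

\end{document}
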